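\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Concentration robustness and multistationarity: A short proof]
{Absolute concentration robustness and multistationarity:
A short proof of the bounds for coexistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaihnsa, Nguyen, and Shiu proved that an at-most-bimolecular reaction
network exhibiting both absolute concentration robustness and nondegenerate
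multistationarity has at least $3$ species, $3$ reactant complexes, $5$
complexes, and dimension $2$, with stronger bounds when there are no
conservation laws. We give a short, self-contained proof of their theorem.
Every bound comes from comparing two steady states, using linear algebra and
calculus. The proof needs neither a classification of small networks nor the
deficiency theorems. We also show that the bounds for networks without
conservation laws are attained by bimolecular networks.
\end{abstract}

\maketitle

\section{Introduction}

A mass-action system has \emph{absolute concentration robustness} (ACR) when
one of its species has the same concentration in all positive steady
states~\cite{SF}. It is \emph{multistationary} when two positive steady states
share the values of all linear conserved quantities. The first property lets a
cell hold a concentration fixed, and the second underlies biochemical switches.

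Joshi, Kaihnsa, Nguyen, and Shiu found that the two properties seldom occur
together in large random networks~\cite{JKNS}. The last three of these authors
then asked how small a network with both properties can be, and they obtained
the following answer~\cite[Theorem~1.2]{KNS}.

\begin{theorem}[Main result] \label{thm:main}
Let $G$ be an at-most-bimolecular network with $n$ species. Suppose that, for
some positive rate constants $\kappa$, the system $(G,\kappa)$ has ACR and is
nondegenerately multistationary. Then:
\begin{enumerate}
\item $n\geq 3$;
\item $G$ has at least $3$ reactant complexes (hence at least $3$ reactions)
and at least $5$ complexes;
\item the dimension of $G$ is at least $2$.
\end{enumerate}
If $G$ is also full-dimensional, then:
\begin{enumerate}
\setcounter{enumi}{3}
\item $G$ has at least $n+2$ reactant complexes (hence at least $n+2$
reactions);
\item the dimension of $G$ is at least $3$.
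\end{enumerate}
\end{theorem}

The proof in~\cite{KNS} is the only proof of the whole theorem that we know. It
obtains part~(1) from a case analysis of the reactions that can occur among two
species. Part~(2) requires a further case analysis, together with the
deficiency-zero and deficiency-one theorems. Part~(3) is derived from a
classification of one-dimensional networks and a theorem of Lin, Tang, and
Zhang~\cite{LTZ}; a second argument for it appears
in~\cite[Proposition~3.10]{KNS}.

Our proof fixes two positive steady states $p$ and $q$ in one compatibility
class, with $p$ nondegenerate. Write $s$ for the dimension of the network. We
show four things, independently of one another.
\begin{itemize}
\item There are at least $s+1$ reactant complexes, and at least $n+2$ if $s=n$
(Proposition~\ref{prop:reactants}).
\item There are at least $s+3$ complexes (Proposition~\ref{prop:complexes}).
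\item If there is ACR, then $s\geq 2$ (Proposition~\ref{prop:dimension}).
\item If the network is bimolecular, then $p$ and $q$ differ in at least two
coordinates (Proposition~\ref{prop:species}).
\end{itemize}
Theorem~\ref{thm:main} is an immediate consequence. The second and fourth
statements account for most of the simplification: the second replaces the
deficiency theorems, and the fourth replaces the analysis of two-species
networks.

Several ingredients come from earlier work. The first statement is essentially
in~\cite[Propositions~3.1, 3.5, and~3.9]{KNS}, and our argument condenses the
one given there; see also~\cite[Theorem~12]{BBH}. For the second, we use the
logarithmic comparison of steady states of Horn and Jackson~\cite{HJ}. We also
order the complexes and sum fluxes across the resulting cuts, an idea from
Feinberg's proof of the deficiency-one theorem~\cite{F95}; see~\cite{DM}
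and~\cite[Lemma~3.2]{LNWH} for recent arguments of this kind. The third
statement is~\cite[Proposition~3.10]{KNS}, and our proof of it follows the
sensitivity approach to ACR of Pascual-Escudero and Feliu~\cite{PF}. The fourth
rests on the sign constraints in~\cite[Lemma~3.11]{KNS}. None of these results
is assumed below.

Section~\ref{sec:background} sets up notation. Section~\ref{sec:pairs} contains
the bounds that follow from multistationarity alone. In Section~\ref{sec:main},
we bring in ACR and bimolecularity and prove Theorem~\ref{thm:main}.
Section~\ref{sec:discussion} is a brief discussion.

\section{Background} \label{sec:background}

We review networks (Section~\ref{sec:networks}) and their steady states
(Section~\ref{sec:systems}), with the same conventions as~\cite{KNS}.

\subsection{Reaction networks} \label{sec:networks}

A \emph{reaction network} $G$ on species $X_1,\dots,X_n$ consists of a finite
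set $\C\subseteq\Z^n_{\geq 0}$ of \emph{complexes} and a set of
\emph{reactions} $y\to y'$ between distinct complexes. We identify $y$ with
$y_1X_1+\dots+y_nX_n$, and write $e_1,\dots,e_n$ for the standard basis of
$\R^n$. A complex at which some reaction starts is a \emph{reactant complex}.
The network is \emph{at-most-bimolecular}, or simply \emph{bimolecular}, if
$y_1+\dots+y_n\leq 2$ for all $y\in\C$.

The \emph{stoichiometric subspace} $S\subseteq\R^n$ is spanned by the vectors
$y'-y$, where $y\to y'$ ranges over the reactions. The \emph{dimension} of $G$
is $s:=\dim S$, and $G$ is \emph{full-dimensional} if $s=n$. Throughout, $m$ is
the number of complexes and $j$ is the number of reactant complexes.

\subsection{Mass-action systems and ACR} \label{sec:systems}

Given a rate constant $\kappa_{y\to y'}>0$ for each reaction, the
\emph{mass-action system} $(G,\kappa)$ is
\[
\frac{dx}{dt}~=~f(x)~:=~\sum_{y\to y'}\kappa_{y\to y'}\,x^y\,(y'-y),
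\qquad\text{where } x^y:=x_1^{y_1}\cdots x_n^{y_n}.
\]
We factor this as $f(x)=N\Psi(x)$, where $\Psi(x):=(x^y)_{y\in\C}$ and $N$ is
the $n\times m$ matrix given by
\[
Nb~:=~\sum_{y\to y'}\kappa_{y\to y'}\,b_y\,(y'-y)
\qquad\text{for } b\in\R^{\C}.
\]
All columns of $N$ lie in $S$, and only those indexed by reactant complexes can
be nonzero.

A \emph{positive steady state} is a point $p\in\R^n_{>0}$ with $f(p)=0$. It is
\emph{nondegenerate} if the Jacobian matrix $df(p)$ maps $S$ onto $S$, or,
equivalently, is injective on $S$. The system is \emph{nondegenerately
multistationary} if it has two distinct nondegenerate positive steady states in
the same \emph{compatibility class}, meaning that their difference lies in $S$.
It has \emph{ACR} in $X_i$ if positive steady states exist and all of them have
the same $i$-th coordinate.

We will need nondegeneracy at only one of the two steady states.

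\begin{definition}[Regular pair]
A \emph{regular pair} of $(G,\kappa)$ is a pair $(p,q)$ of distinct positive
steady states such that $q-p\in S$ and $p$ is nondegenerate.
\end{definition}

\begin{example} \label{ex:small}
The network $\{A+B\to 2C,~2C\to 2B,~C\to A\}$ is taken
from~\cite[Example~4.10]{KNS}. With rate constants $1,\tfrac12,1$, we have
\[
f(x)~=~\big(x_3-x_1x_2,~~x_3^2-x_1x_2,~~2x_1x_2-x_3-x_3^2\big).
\]
The positive steady states are given by $x_3=x_1x_2=1$, so there is ACR in $C$.
At such a point, $\ker df(x)$ is spanned by $(x_1,-x_2,0)$. This vector lies in
$S=\{v \mid v_1+v_2+v_3=0\}$ only when $x_1=x_2$. Hence $(2,\tfrac12,1)$ and
$(\tfrac12,2,1)$ are both nondegenerate, and they form a regular pair.
\end{example}

\section{Results on pairs of steady states} \label{sec:pairs}

In this section, we count reactant complexes (Section~\ref{sec:reactants}) and
then all complexes (Section~\ref{sec:complexes}). Neither ACR nor
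bimolecularity is assumed.

Both counts start from two observations about a regular pair $(p,q)$. First,
$df(p)=N\,d\Psi(p)$ maps $S$ onto $S$, and so
\begin{equation} \label{eq:image}
\im N~=~S.
\end{equation}
Second, let $u:=(\ln q_i-\ln p_i)_{i=1}^n$, which is nonzero, and call
$h(y):=\langle u,y\rangle$ the \emph{height} of the complex~$y$. Then
\begin{equation} \label{eq:height}
q^y~=~e^{h(y)}\,p^y\qquad\text{for all } y\in\C.
\end{equation}

\subsection{The number of reactant complexes} \label{sec:reactants}

\begin{proposition}[Reactant complexes] \label{prop:reactants}
If $(G,\kappa)$ has a regular pair, then $j\geq s+1$. If moreover $s=n$, then
$j\geq n+2$.
\end{proposition}

\begin{proof}
By~\eqref{eq:image}, the linear relations among the $j$ reactant columns of $N$
form a space of dimension $j-s$. The equation $f(p)=0$ is a nontrivial
relation, with coefficients $p^y$. Thus $j\geq s+1$.

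Suppose that $s=n$ and $j=n+1$. Then the relation $f(q)=0$ is a multiple of the
relation $f(p)=0$, so by~\eqref{eq:height} all reactant complexes have the same
height $c$. Along the curve $x(t):=(p_ie^{tu_i})_{i=1}^n$ we therefore have
$f(x(t))=e^{ct}f(p)=0$. Differentiating at $t=0$ shows that $df(p)$ annihilates
the nonzero vector $(p_iu_i)_{i=1}^n\in\R^n=S$. This contradicts nondegeneracy.
\end{proof}

\subsection{The number of complexes} \label{sec:complexes}

The vectors $\Psi(p)$ and $\Psi(q)$ lie in $\ker N$. The next lemma, which is
the familiar existence of a stationary measure for a finite Markov chain,
supplies a third vector in $\ker N$. We then show that the three are linearly
independent.

\begin{lemma}[Balanced weights] \label{lem:balanced}
For every mass-action system, there is a nonzero $b\in\R^{\C}_{\geq 0}$ with
\begin{equation} \label{eq:balanced}
\sum_{y\to y'}\kappa_{y\to y'}\,b_y\,\big(\psi(y')-\psi(y)\big)~=~0
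\qquad\text{for every function } \psi:\C\to\R.
\end{equation}
In particular, $Nb=0$.
\end{lemma}

\begin{proof}
Consider the following $m$ linear equations in $b\in\R^\C$, one for each
complex $z$:
\[
\sum_{y:\,y\to z}\kappa_{y\to z}\,b_y~=~b_z\sum_{y':\,z\to y'}\kappa_{z\to y'}.
\]
For every $b$, the left-hand sides and the right-hand sides have the same
total. So the equations are linearly dependent and have a nonzero solution.
Replace each entry of this solution by its absolute value. By the triangle
inequality, each equation now holds with ``$\geq$'', and hence with equality,
because the totals agree. Multiplying the equation for $z$ by $\psi(z)$ and
summing gives~\eqref{eq:balanced}. The choices $\psi(y)=y_i$ give $Nb=0$.
\end{proof}

\begin{proposition}[Complexes] \label{prop:complexes}
If $(G,\kappa)$ has a regular pair, then $m\geq s+3$.
\end{proposition}

\begin{proof}
The logarithm is strictly increasing, so $\langle u,q-p\rangle>0$. Since
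$q-p\in S$, some reaction joins two complexes of different heights. In
particular, $\Psi(p)$ and $\Psi(q)$ are linearly independent,
by~\eqref{eq:height}.

Suppose that $m\leq s+2$. Then $\dim\ker N\leq 2$ by~\eqref{eq:image}, so the
vector of Lemma~\ref{lem:balanced} has the form
$b=\alpha\Psi(p)+\beta\Psi(q)$. As $b$ is nonnegative and nonzero, $\alpha$ or
$\beta$ is positive. We make no further use of nondegeneracy, so we may
exchange $p$ and $q$ if necessary and assume that $\beta>0$. Thus
\[
b_y~=~p^y\,\varphi(h(y)),\qquad\text{where }\varphi(t):=\alpha+\beta e^t
\text{ is strictly increasing.}
\]

Let $t\in\R$ be different from all the heights. Put $\psi_t(y):=1$ if $h(y)>t$,
and $\psi_t(y):=0$ otherwise. The net flux at $p$ upward through level $t$ is
\[
F(t)~:=~\sum_{y\to y'}\kappa_{y\to y'}\,p^y\,\big(\psi_t(y')-\psi_t(y)\big).
\]
Multiply by $\varphi(t)$ and subtract~\eqref{eq:balanced}, with $\psi=\psi_t$,
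to obtain
\[
\varphi(t)\,F(t)~=~\sum_{y\to y'}\kappa_{y\to y'}\,p^y\,
\big(\varphi(t)-\varphi(h(y))\big)\,\big(\psi_t(y')-\psi_t(y)\big).
\]
Only reactions that cross level $t$ contribute to these sums. In the second
sum, the last two factors are both positive for an upward crossing and both
negative for a downward crossing. So $\varphi(t)F(t)>0$ whenever some reaction
crosses level $t$. In that case some complex $z$ has height below $t$, which
gives $\varphi(t)>\varphi(h(z))=b_z/p^z\geq 0$, and therefore $F(t)>0$. If no
reaction crosses level $t$, then $F(t)=0$.

By the first paragraph, the levels that are crossed include an open interval.
Since $\int_\R(\psi_t(y')-\psi_t(y))\,dt=h(y')-h(y)$, we reach the
contradiction
\[
0~<~\int_\R F(t)\,dt~=~\sum_{y\to y'}\kappa_{y\to y'}\,p^y\,
\big(h(y')-h(y)\big)~=~\langle u,f(p)\rangle~=~0. \qedhere
\]
\end{proof}

\begin{remark}[Comparison with the deficiency theorems]
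A network with $m\leq s+2$ has deficiency at most one, and the arXiv version
of~\cite{KNS} obtains the bound of $5$ complexes from this fact. The
deficiency-one theorem, however, also requires each linkage class to contain
only one terminal strong linkage class~\cite{F95}, and this is not automatic.
For instance, $\{0\leftarrow A\to A+B\leftarrow B\to 0\}$ has one linkage class
and deficiency one, yet with unit rate constants every positive point with
$x_1=x_2$ is a (degenerate) steady state. That route therefore needs an extra
step to rule out several terminal classes. The proof above makes no assumption
on the graph.
\end{remark}

\section{Main results on networks with ACR} \label{sec:main}

We now bound the dimension (Section~\ref{sec:dimension}) and the number of
species (Section~\ref{sec:species}). Section~\ref{sec:proof} assembles the
proof of Theorem~\ref{thm:main} and shows that its bounds are tight.

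\subsection{General networks} \label{sec:dimension}

\begin{proposition}[Dimension] \label{prop:dimension}
If $(G,\kappa)$ has ACR and a regular pair, then $s\geq 2$.
\end{proposition}

\begin{proof}
Let $(p,q)$ be a regular pair, and let $X_i$ be a species with ACR. The map
$(v,t)\mapsto f(p+v+te_i)$ from $S\times\R$ to $S$ vanishes at the origin,
where its derivative in $v$ is invertible. By the implicit function theorem,
for small $t\neq 0$ there is $v\in S$ such that $p+v+te_i$ is a positive steady
state. ACR forces $v_i=-t\neq 0$. It also forces the nonzero vector $q-p\in S$
to have $i$-th coordinate $0$. Hence $v$ and $q-p$ are linearly independent.
\end{proof}

\subsection{Bimolecular networks} \label{sec:species}

\begin{proposition}[Species] \label{prop:species}
If $G$ is bimolecular and $(p,q)$ is a regular pair of $(G,\kappa)$, then $p$
and $q$ differ in at least two coordinates.
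\end{proposition}

\begin{proof}
Suppose that they differ only in coordinate $i$, so that $e_i\in S$. Let
\[
g(t)~:=~f(p_1,\dots,p_{i-1},t,p_{i+1},\dots,p_n).
\]
Each coordinate of $g$ is a polynomial of degree at most $2$ that vanishes at
$p_i$ and $q_i$, and only the reactant $2X_i$ can contribute to the coefficient
of $t^2$. Therefore
\[
g(t)~=~(t-p_i)(t-q_i)\,w,\qquad\text{where }
w:=\sum_{y':\,2X_i\to y'}\kappa_{2X_i\to y'}\,(y'-2e_i).
\]
Nondegeneracy gives $g'(p_i)=df(p)e_i\neq 0$, so this sum is not empty. Each
$y'$ in it is bimolecular and different from $2X_i$, and so has $y_i'\leq 1$.
Thus $w_i<0$, and $g_i(0)=p_iq_iw_i<0$. But only reactions with $y_i=0$
contribute to $g(0)$, and these have $y_i'-y_i\geq 0$. So $g_i(0)\geq 0$, a
contradiction.
\end{proof}

\subsection{The main theorem and its tightness} \label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Nondegenerate multistationarity provides a regular pair $(p,q)$. The points $p$
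and $q$ agree in the coordinate of the ACR species, and by
Proposition~\ref{prop:species} they differ in two others. This proves~(1).
Part~(3) is Proposition~\ref{prop:dimension}. Propositions~\ref{prop:reactants}
and~\ref{prop:complexes} now give $j\geq s+1\geq 3$ and $m\geq s+3\geq 5$,
which is~(2). If $s=n$, then (4) is the second assertion of
Proposition~\ref{prop:reactants}, and (5) follows from~(1). Finally, there are
at least $j$ reactions, since distinct reactant complexes start distinct
reactions.
\end{proof}

As observed in~\cite{KNS}, the network of Example~\ref{ex:small} attains the
bounds in (1)--(3). The networks used there to attain the bound in~(4) are not
bimolecular. The following ones are.

\begin{example}[Tightness of (4) and (5)] \label{ex:tight}
For $n\geq 3$, consider the bimolecular network
\[
\{A\to A+C,~~B\to B+C,~~C\to A,~~2C\to B,~~
A+B\to X_4\to\dots\to X_n\to 0\},
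\]
where the final chain is $A+B\to 0$ if $n=3$. It has $n$ species and $n+2$
reactions. With unit rate constants,
\[
f_1=x_3-x_1x_2,\qquad f_2=x_3^2-x_1x_2,\qquad f_3=x_1+x_2-x_3-2x_3^2,
\]
while $f_4=x_1x_2-x_4$ and $f_k=x_{k-1}-x_k$ for $k\geq 5$. The positive steady
states are given by $x_3=\dots=x_n=1$, $x_1x_2=1$, and $x_1+x_2=3$. There are
exactly two of them, and there is ACR in $C$. At each one, the Jacobian matrix
is block triangular, with determinant $(-1)^{n-3}(x_2-x_1)=\pm\sqrt5$. Its
image lies in $S$, so the network is full-dimensional, and both steady states
are nondegenerate.
\end{example}

\section{Discussion} \label{sec:discussion}

The proof shows what each hypothesis of Theorem~\ref{thm:main} contributes.
Multistationarity with one nondegenerate steady state already forces $s+1$
reactant complexes and $s+3$ complexes. ACR raises the dimension to at least
$2$ and supplies a coordinate in which the steady states agree. Bimolecularity
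is used only in Proposition~\ref{prop:species}, so parts (2)--(4) hold for
networks of any molecularity.

Kaihnsa, Nguyen, and Shiu conjecture that larger networks are needed for ACR to
coexist with multistability~\cite[Section~6]{KNS}. Our arguments compare only
two steady states and do not involve stability, so they leave that conjecture
untouched.

\end{document}
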